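\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of Oguiso's criterion]{A short proof of Oguiso's
primitivity criterion for Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's criterion for a birational automorphism of a
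minimal Calabi-Yau variety to be primitive and to have a Zariski dense orbit.
The proof does not use the minimal model program, and it shows that his
semi-ampleness hypothesis is unnecessary. We also simplify the proofs of his
results on universal Coxeter groups, manifolds of Wehler type and varieties of
Picard number two.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

The ground field $k$ is an uncountable algebraically closed subfield of $\C$,
except where $\overline{\Q}$ is explicitly allowed. This note gives new proofs
of the three main results of Oguiso's paper \cite{Og26}. They are contained in
Theorems \ref{main1}, \ref{main2} and \ref{coxeter} below.

\medskip

Let $V$ be a projective variety of dimension $d \ge 2$ and let $f \in \Bir(V)$.
Write $Z_f$ for the set of points of $V(k)$ whose forward orbit under $f$ is
well defined and Zariski dense. The condition $Z_f \ne \emptyset$ is one way to
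say that the dynamics of $f$ does not reduce to lower dimension. Another is due
to D.-Q. Zhang \cite{Zh09}.

\begin{definition}
The map $f$ is \emph{imprimitive} if there are a dominant rational map
$\pi : V \dashrightarrow B$ with $0 < \dim B < d$ and a rational self-map $f_B$
of $B$ such that $\pi \circ f = f_B \circ \pi$. Otherwise $f$ is
\emph{primitive}.
\end{definition}

We study these two properties on the following varieties.

\begin{definition}
(1) $V$ is a \emph{minimal Calabi-Yau variety} if it is $\Q$-factorial and
terminal, $K_V \equiv 0$ and $H^1(V, \sO_V) = 0$.

(2) $V$ is a \emph{strict Calabi-Yau manifold} if it is smooth, $K_V \sim 0$,
$V(\C)$ is simply connected and $H^0(V, \Omega_V^j) = 0$ for $0 < j < d$.
\end{definition}

On such varieties $f$ induces an automorphism $f^*$ of $N^1(V)_{\Q}$. Its
characteristic polynomial is denoted by $\Phi_f$. The criterion is as follows.

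\begin{theorem}\label{main1}
Let $V$ be a $\Q$-factorial terminal projective variety of dimension $d \ge 2$
with $K_V \equiv 0$, and let $f \in \Bir(V)$. Suppose that
$\Phi_f = \varphi\psi$ with coprime monic $\varphi, \psi \in \Q[x]$ such that
\begin{enumerate}
\item $\varphi$ is irreducible of degree at least $2$;
\item $\psi$ has no negative coefficient.
\end{enumerate}
Then $f$ is primitive, and a very general point of $V$ belongs to $Z_f$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The cases $\psi = 1$ and $\psi = x + a$ with $a > 0$ give
\cite[Theorem 1.6]{Og26}. That theorem has to be read with $\rho(V) \ge 2$, as
in its predecessor \cite[Theorem 1.2]{Og18}: the identity of a quintic
threefold has the irreducible characteristic polynomial $x - 1$.

\item Oguiso also assumes that every movable divisor becomes semi-ample on some
minimal model of $V$. He passes from an equivariant fibration to its relative
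canonical model, using \cite{BCHM10}, and so obtains fibers of Kodaira dimension
zero. He then uses the extra assumption to turn the new fibration into a
morphism on another minimal model. The variant of Kaur and Prendergast-Smith
\cite{KP24} takes the same route. None of these steps occurs here. In
particular we do not use log abundance, a proof of which has recently been
announced \cite{OAI26}.

\item We show directly that the fibers of any equivariant fibration would be of
general type, which is impossible. This plan is Lo Bianco's. He carried it out
for hyperk\"ahler manifolds \cite[Section 4]{LB19}, where the
Beauville-Bogomolov form provides a big divisor coming from the base. Our
observation is that the operator $\psi(f^*)$ does the same job. It preserves
effectivity and bigness, and its image is an irreducible $\Q[f^*]$-module.

\item The proof in \cite{Og26} quotes two dynamical results, due to
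Amerik-Campana \cite{AC08} and to Lo Bianco \cite{LB19}. We give short proofs
of what we need from them in Section \ref{sect2}. Thus Theorem \ref{main1}
depends only on standard birational geometry.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{main1} is in Section \ref{sect4}. It is independent
of Section \ref{sect3}.

\begin{definition}
A \emph{Calabi-Yau manifold of Wehler type} is a hypersurface
$V \subset (\BP^1)^{d+1}$ of multidegree $(2, \ldots, 2)$, with $d \ge 3$, that
is general in the sense of \cite{CO15} and \cite[Definition 1.8]{Og26}. It is a
strict Calabi-Yau manifold. Forgetting the $j$th coordinate gives a map
$V \to (\BP^1)^d$ of degree two, whose covering involution is denoted by
$\iota_j \in \Bir(V)$.
\end{definition}

The applications are as follows.

\begin{theorem}\label{main2}
\begin{enumerate}
\item On a Calabi-Yau manifold of Wehler type, the map
$f = \iota_{d+1} \circ \cdots \circ \iota_1$ is primitive and
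$Z_f \ne \emptyset$.
\item Let $V$ be a minimal Calabi-Yau variety of dimension $d \ge 3$ with
$\rho(V) = 2$. For $f \in \Bir(V)$ the following are equivalent:

{\rm (i)} $f$ has infinite order; \ {\rm (ii)} $f$ is primitive; \
{\rm (iii)} $Z_f \ne \emptyset$.

\noindent If $d = 3$, the equivalence also holds over $\overline{\Q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.9]{Og26}, except that (2) is stated there only for
$d = 3$. For earlier work on (1), see \cite{Og19}. We give two proofs of (1),
the second of which needs neither Theorem \ref{main1} nor Salem numbers. To
find a dense orbit over $\overline{\Q}$ we rely, as Oguiso does, on a theorem of
Matsuzawa and Xie \cite{MX25}. We do not simplify that theorem.
\end{remark}

Sections \ref{sect5} and \ref{sect6} treat the two parts of Theorem
\ref{main2}.

\section{Preliminaries on algebraic dynamics}\label{sect2}

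\subsection{Zariski dense orbits}

A rational function $g$ is \emph{invariant} if $g \circ f = g$. A non-constant
invariant function is an equivariant dominant map to $\BP^1$, so a primitive
map has none.

The next lemma is due to Amerik and Campana \cite[Th\'eor\`eme 4.1]{AC08}; see
also \cite{BGR17}. We prove it by the classical Casoratian argument of
difference algebra.

\begin{lemma}\label{dense}
Let $X$ be a variety, $U \subset X$ a dense open subset and $f \in \Bir(X)$.
If all invariant functions are constant, then the forward orbit of a very
general point of $X$ is well defined, contained in $U$ and Zariski dense.
\end{lemma}

\begin{proof}
We may assume that $X = U$ is affine. Let $k_0 \subset k$ be a countable
algebraically closed field over which $X$ and $f^{\pm 1}$ are defined. Put
$L = k_0(X)$ and $\sigma = f^*|_L$. The fixed field of $\sigma$ is
$L \cap k = k_0$. Take $x \in X(k)$ outside the countably many proper closed
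subsets defined over $k_0$. Its orbit is well defined, and evaluation at $x$
embeds $L$ in $k$.

Suppose that a nonzero regular function $\sum_{i=1}^r c_i g_i$ vanishes on the
orbit, where $c_i \in k$ and the $g_i \in k_0[X]$ are linearly independent over
$k_0$. Then all $r \times r$ minors of the matrix
$(\sigma^n g_i)_{n \ge 0,\, 1 \le i \le r}$ vanish at $x$, and hence in $L$. So
the system
$$\sum_{i=1}^r u_i\, \sigma^n g_i = 0 \qquad (n \ge 0)$$
has a nonzero solution $u \in L^r$. Choose one with as few nonzero entries as
possible, and scale it so that one entry is $1$. Applying $\sigma^{-1}$ to the
equations with $n \ge 1$ shows that $\sigma^{-1}u$ is also a solution. The
solution $u - \sigma^{-1}u$ has fewer nonzero entries than $u$, so it is zero.
Hence $u \in k_0^r$, and the equation with $n = 0$ contradicts the independence
of the $g_i$.
\end{proof}

\subsection{Equivariant fibrations}\label{fibrations}

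Suppose that $\pi : V \dashrightarrow B$ makes $f$ imprimitive. Replace $B$ by
a smooth projective model of the algebraic closure of $k(B)$ in $k(V)$. Then
$f^*k(B) \subset k(B)$. Both fields are algebraically closed in $k(V)$ and they
have the same transcendence degree, so
$$f^*k(B) = k(B).$$
We then call $\pi$ an \emph{$f$-equivariant fibration}; recall that
$0 < \dim B < \dim V$. Let $\nu : X \to V$ be a projective resolution such that
$X \to B$ is a morphism. Its generic fiber $X_\eta$ and its general fibers $X_b$
are smooth and geometrically irreducible.

The following result is Lo Bianco's \cite[Proposition]{LB19}. The proofs in
\cite{LB19} and \cite[Section 2]{Og18} go through the isotriviality of the
family, and the latter uses relative canonical models and an Isom scheme. We
replace this by a dimension count. It uses the classical fact that a variety of
general type has only finitely many birational automorphisms
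\cite[Corollary 14.3]{Ue75}.

\begin{lemma}\label{gentype}
If $X_\eta$ and the general $X_b$ are of general type, then $f$ has a
non-constant invariant function.
\end{lemma}

\begin{proof}
Choose $m$ such that $|mK_{X_\eta}|$ defines a birational map, and a
$k(B)$-basis $s_0, \ldots, s_N$ of $H^0(X_\eta, mK_{X_\eta})$. This space of
forms depends only on the field extension $k(X)/k(B)$, so $f^*$ maps it
bijectively and semilinearly to itself. Write $f^*s_i = \sum_j T_{ij}s_j$ with
$T \in \GL_{N+1}(k(B))$. The $s_i$ map $X$ birationally over $B$ onto a
subvariety $Y \subset B \times \BP^N$, on which
$$f(b, y) = (f_B(b), T(b)y).$$
Let $U \subset B$ be a dense open set on which $f_B$ and $T^{\pm 1}$ are regular
and over which the fibers $Y_b$ are irreducible, of general type and of
dimension $\dim Y - \dim B$.

Suppose that all invariant functions are constant. By Lemma \ref{dense}, some
point $(b_0, y_0) \in Y$ has a dense orbit lying over $U$. Put $F = Y_{b_0}$ and
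consider the closed set
$$\Gamma = \{(b, g) \in U \times \GL_{N+1} \mid gF \subset Y_b\}.$$
Its image $Z \subset Y$ under $(b, g) \mapsto (b, gy_0)$ is constructible. Since
$T(b)Y_b \subset Y_{f_B(b)}$ for $b \in U$, the set $Z$ contains the orbit of
$(b_0, y_0)$. Thus $\dim Z = \dim Y$.

On the other hand, if $(b, g)$ and $(b, g')$ are in $\Gamma$, then
$gF = Y_b = g'F$, so $g^{-1}g'$ induces an automorphism of $F$. The fiber of $Z$
over $b$ therefore lies in the finite set $g(\Aut(F) \cdot y_0)$. This gives
$\dim Z \le \dim B < \dim Y$, a contradiction.
\end{proof}

\subsection{The action on divisor classes}

Let $V$ be $\Q$-factorial and terminal with $K_V \equiv 0$. Every
$f \in \Bir(V)$ is then an isomorphism in codimension one
\cite[p.~420]{Ka08}. So $f^*$ permutes the prime divisors of $V$ and induces an
automorphism of $N^1(V)_{\Q}$, and $(f \circ g)^* = g^* f^*$ for
$f, g \in \Bir(V)$.

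A nonzero effective divisor has nonzero class. A $\Q$-divisor is big exactly
when it is the sum of an ample and an effective $\Q$-divisor, and bigness
depends only on the numerical class \cite[Section 2.2]{La04}.

\section{Universal Coxeter group and Coxeter element}\label{sect3}

Let $n \ge 3$. The universal Coxeter group ${\rm UC}(n)$ is the free product of
$n$ groups $\langle s_j \rangle$ of order two. In its geometric representation
on $\Z^n$, the generator $s_j$ changes only the $j$th coordinate, by the rule
$$x_j \longmapsto -x_j + 2\sum_{i \ne j} x_i.$$
The \emph{Coxeter element} is $w = s_1 \cdots s_n$. A \emph{Salem polynomial} is
the minimal polynomial of a real algebraic integer $\lambda > 1$ whose other
conjugates are $\lambda^{-1}$ and possibly some numbers of modulus one.

\begin{theorem}\label{coxeter}
Let $\ell$ be an odd integer. If $n$ is even, the characteristic polynomial of
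$w^{\ell}$ is a Salem polynomial. If $n$ is odd, it is $x + 1$ times a Salem
polynomial.
\end{theorem}

This contains both parts of \cite[Theorem 3.2]{Og26}, with $n = r + 1$. In
particular, the Zariski density theorem of Benoist and de la Harpe used there
is not needed. The proof combines two familiar devices: writing a cyclic
product of reflections as a power of a companion matrix, and Minkowski's
observation that a root of unity congruent to $1$ modulo $3$ equals $1$.

\begin{proof}
Extend $(x_1, \ldots, x_n)$ to a sequence by
$$x_{j+n} = -x_j + 2(x_{j+1} + \cdots + x_{j+n-1}).$$
Applying $s_1, \ldots, s_n$ in this order replaces $(x_1, \ldots, x_n)$ by
$(x_{n+1}, \ldots, x_{2n})$. Hence $w^{-1}$ is the $n$th power of the companion
matrix of
$$p(t) = t^n - 2(t^{n-1} + \cdots + t) + 1.$$
As $p$ is reciprocal, the eigenvalues of $w^{\ell}$ are the $m$th powers of the
roots of $p$, where $m = n|\ell|$. Note that
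\begin{equation}\label{eqp}
(t - 1)p(t) = t^{n+1} - 3t^n + 3t - 1.
\end{equation}

Since $p(1) = 4 - 2n < 0$, there are real roots $\lambda > 1$ and
$\lambda^{-1}$. By \eqref{eqp}, the number $e^{i\theta}$ with
$0 < \theta < 2\pi$ is a root if and only if
$$(n - 1)\theta + 2\arg(3 - e^{i\theta}) \in 2\pi\Z.$$
The left side is continuous on $[0, 2\pi]$ and goes from $0$ to $2\pi(n-1)$. So
there are at least $n - 2$ distinct roots on the unit circle. We have now found
all $n$ roots, and they are simple.

Let $\zeta$ be a root of unity with $p(\zeta) = 0$. By \eqref{eqp}, the number
$(\zeta^{n+1} - 1)/3 = \zeta^n - \zeta$ is an algebraic integer. Its conjugates
all have modulus at most $2/3$, so it is zero. Thus
$\zeta^{n+1} = \zeta^{n-1} = 1$, and $\zeta = -1$ because $p(1) \ne 0$. Moreover
$p(-1) = 0$ exactly when $n$ is odd.

Let $S$ be the minimal polynomial of $\lambda$. The roots of $p/S$ are nonzero
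and lie in the closed unit disk, so they are roots of unity by Kronecker's
theorem. Hence $p = S$ for even $n$ and $p = (t+1)S$ for odd $n$, and $S$ is a
Salem polynomial. The product $\prod_{S(\alpha) = 0}(x - \alpha^m)$ is a power
of the minimal polynomial of $\lambda^m$ and has $\lambda^m$ as a simple root.
So it is irreducible, and it is a Salem polynomial. Finally, if $n$ is odd then
so is $m$, and the root $-1$ contributes the factor $x + 1$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sect4}

Let $V$, $f$, $\varphi$ and $\psi$ be as in Theorem \ref{main1}.

\begin{lemma}\label{noinv}
Every invariant function of $f$ is constant.
\end{lemma}

\begin{proof}
The divisor of zeros of a non-constant invariant function would give a nonzero
class fixed by $f^*$. But $\Phi_f(1) = \varphi(1)\psi(1) \ne 0$.
\end{proof}

By Lemma \ref{dense}, a very general point of $V$ belongs to $Z_f$.

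Suppose now that there is an $f$-equivariant fibration
$\pi : V \dashrightarrow B$, and take $\nu : X \to V$ as in Subsection
\ref{fibrations}. Call a prime divisor $P$ on $V$ \emph{vertical} if its strict
transform on $X$ does not dominate $B$. Equivalently, $\ord_P$ is not
identically zero on $k(B)^{\times}$. Since $f^*k(B) = k(B)$, the map $f^*$
permutes the vertical prime divisors. At least one exists, because a
non-constant element of $k(B)$ has a zero on $V$.

\begin{lemma}\label{big}
Some $\Q$-linear combination $D$ of vertical prime divisors is big.
\end{lemma}

\begin{proof}
Let $M \subset N^1(V)_{\Q}$ be the span of the classes of the vertical prime
divisors. It is $f^*$-stable. The subspace
$$W = \operatorname{im} \psi(f^*) = \ker \varphi(f^*)$$
has the irreducible characteristic polynomial $\varphi$, so its only
$f^*$-stable subspaces are $0$ and $W$.

If $P$ is a vertical prime divisor, then $\psi(f^*)P$ is nonzero and effective,
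and its class lies in $M \cap W$. Hence $W \subset M$. Now let $A$ be ample. We
have $\psi(0) > 0$ because $f^*$ is invertible. So $\psi(f^*)A$ is the sum of
the ample divisor $\psi(0)A$ and an effective class. It is therefore big, and
its class lies in $W \subset M$.
\end{proof}

Let $E_i$ be the exceptional prime divisors of $\nu$ and let $\tilde{D}$ be the
strict transform of $D$. Write
$$K_X \equiv \sum a_i E_i, \qquad \nu^*D = \tilde{D} + \sum c_i E_i.$$
Here all $a_i > 0$, since $V$ is terminal and $K_V \equiv 0$. For large $\ell$
the divisor
$$\ell K_X + \tilde{D} \equiv \nu^*D + \sum (\ell a_i - c_i)E_i$$
is big. Being ample plus effective, it remains big on $X_\eta$ and on the
general $X_b$. These fibers do not meet the support of $\tilde{D}$, so by
adjunction they are of general type. (This use of the discrepancies comes from
\cite{AC08} and \cite[Section 4]{LB19}.)

Lemma \ref{gentype} now gives a non-constant invariant function, contrary to
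Lemma \ref{noinv}. Hence $f$ is primitive. \qed

\section{Proof of Theorem \ref{main2} (1)}\label{sect5}

Let $V$ be of Wehler type and put $n = d + 1$. Let $h_j$ be the pullback of a
point of the $j$th factor $\BP^1$. By \cite[Theorems 1.3 and 3.3]{CO15}, the
$h_j$ form a basis of $N^1(V)$, and
$$\iota_j^*h_j = -h_j + 2\sum_{i \ne j} h_i, \qquad
\iota_j^*h_i = h_i \quad (i \ne j).$$
So $\iota_j^*$ is the transpose of $s_j$, and $f^* = \iota_1^* \cdots \iota_n^*$
is the transpose of $w^{-1} = s_n \cdots s_1$. Theorems \ref{coxeter} and
\ref{main1}, with $\psi = 1$ or $\psi = x + 1$, give the result. \qed

\medskip

The second proof rests on a stronger criterion for strict Calabi-Yau manifolds.
It uses the invariance of the conormal class of an invariant foliation, an idea
that appears in the work of Bedford, Cantat and Kim \cite[Section 5]{BCK14}.

\begin{proposition}\label{strict}
Let $V$ be a strict Calabi-Yau manifold and $f \in \Bir(V)$. If
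$\Phi_f(1) \ne 0$, then $f$ is primitive and $Z_f \ne \emptyset$.
\end{proposition}

\begin{proof}
Suppose that $\pi : V \dashrightarrow B$ is an $f$-equivariant fibration, and
put $e = \dim B$. Let $\omega$ be the pullback of a nonzero rational $e$-form on
$B$, and let $D$ be its divisor of zeros and poles on $V$. We have
$f^*\omega = u\omega$ with $u \in k(B)^{\times}$. As $f$ is an isomorphism in
codimension one, $f^*D = D + \dv(u)$. Since $\Phi_f(1) \ne 0$, it follows that
$D \equiv 0$. As $V$ is simply connected, $D = \dv(g)$ for a rational function
$g$. Then $\omega/g$ is a nonzero regular $e$-form with $0 < e < d$, which is
impossible. So $f$ is primitive, and $Z_f \ne \emptyset$ by Lemma \ref{dense}.
\end{proof}

It remains to see that $s_n \cdots s_1$ fixes no nonzero vector. Each $s_j$
changes only the $j$th coordinate, so a fixed vector is fixed by every $s_j$.
This means that $2x_j = x_1 + \cdots + x_n$ for all $j$, which forces $x = 0$
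since $n \ne 2$.

\section{Proof of Theorem \ref{main2} (2)}\label{sect6}

In this section $k = \overline{\Q}$ is allowed, and $V$ is a minimal Calabi-Yau
variety with $\rho(V) = 2$. The first dynamical degree of $f \in \Bir(V)$ is
$$d_1(f) = \lim_{n \to \infty} \big((f^n)^*A \cdot A^{d-1}\big)^{1/n},$$
where $A$ is ample. The following lemma is \cite[Proposition 6.1 (3)]{Og26}.
Our proof uses the same two boundary rays, together with integrality.

\begin{lemma}\label{ranktwo}
If $f$ has infinite order, then $\Phi_f$ is irreducible and $d_1(f) > 1$.
\end{lemma}

\begin{proof}
The classes of integral Weil divisors form a lattice, namely the pushforward of
the N\'eron-Severi group of a resolution. It is preserved by $(f^*)^{\pm 1}$, so
$\Phi_f \in \Z[x]$ and $\det f^* = \pm 1$. The map $(f^*)^2$ preserves each of
the two boundary rays of the pseudo-effective cone. It acts on them by $\mu$
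and $\mu^{-1}$ for some $\mu \ge 1$.

Suppose that $\mu = 1$. Then $f^2$ fixes all numerical classes. Since
$H^1(V, \sO_V) = 0$, we have $(f^2)^*A \sim A$ for some very ample $A$. So $f^2$
acts linearly on $H^0(V, \sO_V(A))$, and it belongs to the linear algebraic
group of projective transformations preserving $V \subset |A|^{\vee}$. This
group is finite. Otherwise it would contain $\mathbb{G}_a$ or $\mathbb{G}_m$
and $V$ would be uniruled, whereas a resolution of $V$ has pseudo-effective
canonical class. Thus $f$ has finite order, contrary to assumption.

Hence $\mu > 1$. Then $\Phi_f(\pm 1) \ne 0$, so the quadratic polynomial
$\Phi_f$ has no rational root and is irreducible. An ample class $A$ is a
positive combination of the two rays, and each ray has positive degree against
$A^{d-1}$. Therefore $d_1(f) = \sqrt{\mu} > 1$.
\end{proof}

A map of finite order has non-constant invariant functions and finite orbits.
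So each of (ii) and (iii) implies (i). If $k$ is uncountable, then (i) implies
(ii) and (iii) by Lemma \ref{ranktwo} and Theorem \ref{main1}.

Finally, let $k = \overline{\Q}$ and $d = 3$, and assume (i). Terminal
singularities are rational, so a resolution of $V$ has irregularity zero. Its
Picard group, and hence the divisor class group of $V$, is unchanged on
extending scalars to $\C$. So $V_{\C}$ is a minimal Calabi-Yau variety of Picard
number two. By the case already treated $f_{\C}$ is primitive, and therefore so
is $f$.

Matsuzawa and Xie \cite[Theorem 1.6]{MX25} prove that a birational self-map of a
projective variety over $\overline{\Q}$ has a Zariski dense orbit, provided that
it has no non-constant invariant function and that its first dynamical degree
exceeds its third. Here the first condition follows from primitivity. The third
dynamical degree is $1$ because $d = 3$, and $d_1(f) > 1$ by Lemma
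\ref{ranktwo}. Hence $Z_f \ne \emptyset$. \qed

\end{document}
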